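\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bW}{\overline{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compressible fluid limit of the Landau equation]{A short proof of the compressible fluid limit for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Yang and Yu proved that the solution of the Landau--Coulomb equation in the whole space, started from a local Maxwellian, follows a small smooth compressible Euler flow on any prescribed time interval with an error of the order of the Knudsen number $\ve$. We give a short proof of their theorem, including its full energy--dissipation inequality, under the same hypotheses. The solution is produced by the contraction principle from one linear estimate that is uniform in $\ve$. Neither energy estimates for a fluid-type system nor viscous dissipation are needed, and the only estimate quoted from kinetic theory is the coercivity of the linearized collision operator. The argument covers all $\ve\in(0,1]$ and makes the error proportional to the amplitude of the flow. As a result, the rate in the acoustic limit with amplitude $\delta$ improves from $\ve/\delta+\delta$ to $\ve+\delta$.
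\end{abstract}

\keywords{Landau equation, compressible Euler limit, acoustic limit, macro-micro decomposition, energy estimates}
\maketitle
\tableofcontents

\section{Introduction}

The distribution $F(t,x,v)\geq0$ of a collisional plasma, where $t\geq0$ and $x,v\in\R^3$, is governed by the Landau equation
\begin{equation}\label{landau}
TF=\frac1\ve Q(F,F),\qquad T:=\partial_t+v\cdot\nabla_x,
\end{equation}
with Knudsen number $\ve>0$. For Coulomb interactions,
\begin{equation}\label{Q}
Q(F,G)=\nabla_v\cdot\big\{(\Phi*F)\nabla_vG-(\Phi*\nabla_vF)G\big\},\qquad
\Phi(z)=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).
\end{equation}
As $\ve\to0$, one expects $F$ to approach a local Maxwellian whose density, velocity and temperature solve the compressible Euler system
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\bar\rho+\nabla_x\cdot(\bar\rho\bar u)=0,\\
&\partial_t(\bar\rho\bar u)+\nabla_x\cdot(\bar\rho\bar u\otimes\bar u)+\nabla_x(R\bar\rho\bar\theta)=0,\\
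&\partial_t\big[\bar\rho(\bar\theta+\tfrac12|\bar u|^2)\big]+\nabla_x\cdot\big[\bar\rho\bar u(\bar\theta+\tfrac12|\bar u|^2+R\bar\theta)\big]=0,
\end{aligned}\right.\qquad R=\frac23.
\end{equation}

For the Boltzmann equation with cutoff, this limit was justified by Nishida \cite{Nishida} and Ukai--Asano \cite{UA} for analytic data, and by Caflisch \cite{Caflisch} through a truncated Hilbert expansion. Guo--Jang--Jiang \cite{GJJ} combined the expansion with $L^2$--$L^\infty$ estimates and also deduced the acoustic limit. Jang--Jiang \cite{JJ} obtained the acoustic limit on the torus for fluctuations of size $\ve$, for a class of kernels that includes \eqref{Q}.

For the Landau equation, the Euler limit is due to Duan--Yang--Yu \cite{DYY}. They decompose $F$ around its own local Maxwellian, as in \cite{LY,LYY}, and couple a Navier--Stokes-type system to a microscopic equation. Their estimates use an entropy--entropy flux pair, viscosity and heat conduction, a cross term for the density, and a separate treatment of the highest derivatives. Lei--Liu--Xiao--Zhao \cite{LLXZ} subsequently justified the Hilbert expansion by measuring the remainder against two Maxwellians, a local one and a colder global one; see \cite{LLXZ2,OWX} for related models. In \cite{LLXZ} each space derivative costs a factor $\ve^{-1/2}$, and the initial datum must agree with the expansion up to a remainder of order $\ve^3$. That result therefore does not cover the Maxwellian data of \cite{DYY}.

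In this paper we prove the theorem of \cite{DYY} by a much shorter argument. We take from \cite{LLXZ} the pair of weights, with its relative factor $\ve$; the joint use of a local and a global Maxwellian goes back to \cite{Caflisch,LYYZ}. We show that, once the macroscopic and microscopic parts are differentiated separately, these weights give a linear estimate in $H^N_x$ with no loss in $\ve$. A single correction term then suffices, and the nonlinear problem becomes a quadratic fixed point equation. None of the fluid-type estimates listed above is needed, nor is a local existence theory for \eqref{landau}. Apart from textbook analysis, we quote only the classical existence theorem for \eqref{euler} and the coercivity estimate of \cite{Guo}.

Section \ref{sec.mm} sets up the decomposition, and Section \ref{sec.mr} states the results and outlines the method. Section \ref{sec.be} treats the collision operator and the correction term, and Section \ref{sec.ap} contains the uniform estimates. The theorems are proved in Section \ref{sec.pf}. Standard facts on the transport operator are proved in Section \ref{sec.app}.

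\medskip
\noindent{\it Notations.} An integer $N\geq3$ and a time $\tau>0$ are fixed. Constants $c,C>0$ may depend on them, but never on $\ve$ or on the amplitude $\eta$ in \eqref{eta}. We write $\la v\ra=(1+|v|^2)^{1/2}$ and $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$, and $\|\cdot\|$ is the norm of $L^2_x$ or $L^2_{x,v}$. If $\mathcal Y$ is a Hilbert space of functions of $v$, its norm is $|\cdot|_{\mathcal Y}$, and $H^n\mathcal Y=H^n(\R^3_x;\mathcal Y)$ has the squared norm $\sum_{|\alpha|\leq n}\int|\partial^\alpha G|_{\mathcal Y}^2\,dx$. For $n=0$ we write $L^2\mathcal Y$. The symbols $C_t$ and $L^p_t$ refer to $[0,\tau]$.

\section{Macro-micro decomposition}\label{sec.mm}

Let $\psi=(1,v,\frac12|v|^2)$ and $m(G)=\int\psi G\,dv\in\R^5$. We call $G$ \emph{microscopic} if $m(G)=0$. This property is preserved by derivatives and translations, in $v$ as well as in $x$. We parametrize Maxwellians by their moments:
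\[
M(W)=M_{[\rho,u,\theta]}=\frac{\rho}{(2\pi R\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2R\theta}\Big),\qquad
W=\big(\rho,\rho u,\rho(\theta+\tfrac12|u|^2)\big),
\]
so that $m(M(W))=W$. The reference state is $W_0=(1,0,\frac32)$, and $\mu=M(W_0)$.

Write $M=M(W)$, and let $M'(W)$ be its derivative in $W$. For $a\in\R^5$, the function $M'(W)a$ lies in $M\operatorname{span}\psi$ and has moments $a$. Hence
\[
P_0G=M'(W)\,m(G),\qquad P_1G=G-P_0G
\]
are the orthogonal projections of $L^2(M^{-1}dv)$ onto $M\operatorname{span}\psi$ and onto the microscopic functions. For any $F$, put $L_FG=Q(F,G)+Q(G,F)$. The conservation laws, and differentiation of $Q(M,M)=0$ in $W$, give
\begin{equation}\label{structure}
m(L_FG)=0,\qquad L_MP_0=0.
\end{equation}

For $p=(p^u,p^\theta)\in\R^{3\times3}\times\R^3$, define
\begin{equation}\label{Sigma}
\Sigma(W)p=P_1\Big\{v\cdot\Big(\frac{|v-u|^2p^\theta}{2R\theta^2}+\frac{p^u(v-u)}{R\theta}\Big)M\Big\},\qquad
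A(W)p=L_M^{-1}\Sigma(W)p.
\end{equation}
The inverse is taken among microscopic functions and is constructed in Lemma \ref{lem.A}. Up to normalization, the components of $A$ are the Burnett functions. If $W$ depends on $(t,x)$, then $TM$ differs from the expression in braces, with $p=\nabla_x(u,\theta)$, by an element of $M\operatorname{span}\psi$. Thus $P_1TM=\Sigma(W)\nabla_x(u,\theta)$.

Now let $\bM=M(\bW)=M_{[\bar\rho,\bar u,\bar\theta]}$ and $\bar p=\nabla_x(\bar u,\bar\theta)$. The system \eqref{euler} says exactly that $T\bM$ is microscopic. For its solutions we therefore have
\begin{equation}\label{F1}
LF_1=T\bM,\qquad\text{where}\quad L:=L_{\bM},\quad F_1:=A(\bW)\bar p.
\end{equation}

\section{Main results}\label{sec.mr}

\subsection{Compressible Euler limit}

The fluid solution is supplied by the theory of symmetric hyperbolic systems \cite{Kato,Majda}; see also \cite[Lemmas 3.1 and 3.2]{GJJ}.

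\begin{proposition}\label{prop.euler}
If
\begin{equation}\label{eta}
\eta:=\|(\bar\rho_0-1,\bar u_0,\bar\theta_0-\tfrac32)\|_{H^{N+2}}
\end{equation}
is small enough in terms of $N$ and $\tau$, then \eqref{euler} has a unique solution with data $(\bar\rho_0,\bar u_0,\bar\theta_0)$ such that $(\bar\rho-1,\bar u,\bar\theta-\frac32)\in C_tH^{N+2}\cap C^1_tH^{N+1}$. Its norm in this space is at most $C\eta$.
\end{proposition}

We measure the error by the functionals of \cite{DYY}. Given a solution $F$ of \eqref{landau}, let $(\rho,u,\theta)$ be the parameters corresponding to $W=m(F)$, and set
\begin{equation}\label{f}
\widetilde U=(\rho-\bar\rho,u-\bar u,\theta-\bar\theta),\qquad
\sqrt\mu f=F-M(W)-\ve A(W)\bar p.
\end{equation}
With the matrix $\sigma=\Phi*\mu$, let
\[
|f|_{\sigma,\ell}^2=\int\la v\ra^{-2\ell}\big\{\sigma\nabla_vf\cdot\nabla_vf+\tfrac14(\sigma v\cdot v)f^2\big\}\,dv,\qquad
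\|f\|_{\sigma,\ell}^2=\int|f|_{\sigma,\ell}^2\,dx,
\]
where the index $\ell=0$ is omitted. The energy and the dissipation are
\begin{align*}
\mathcal E_N={}&\sum_{|\alpha|\leq N-1}\big(\|\partial^\alpha\widetilde U\|^2+\|\partial^\alpha f\|^2\big)
+\ve^2\sum_{|\alpha|=N}\big(\|\partial^\alpha\widetilde U\|^2+\|\partial^\alpha f\|^2\big)\\
&+\sum_{|\alpha|+|\beta|\leq N,\ |\beta|\geq1}\|\la v\ra^{-|\beta|}\partial^\alpha_\beta f\|^2,\\
\mathcal D_N={}&\ve\sum_{1\leq|\alpha|\leq N}\|\partial^\alpha\widetilde U\|^2+\ve\sum_{|\alpha|=N}\|\partial^\alpha f\|_\sigma^2
+\frac1\ve\sum_{|\alpha|\leq N-1}\|\partial^\alpha f\|_\sigma^2\\
&+\frac1\ve\sum_{|\alpha|+|\beta|\leq N,\ |\beta|\geq1}\|\partial^\alpha_\beta f\|_{\sigma,|\beta|}^2.
\end{align*}

\begin{theorem}\label{thm.euler}
Let $N\geq3$ and $\tau>0$. There are $\eta_*,C>0$, depending only on $N$ and $\tau$, with the following property. Let $\bM$ be the local Maxwellian of the solution in Proposition \ref{prop.euler}, with $\eta\leq\eta_*$. For every $\ve\in(0,1]$, equation \eqref{landau} with $F^\ve(0)=\bM(0)$ has a solution $F^\ve\geq0$ on $[0,\tau]$ such that, for $0\leq t\leq\tau$,
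\begin{gather}
\mathcal E_N(t)+\int_0^t\mathcal D_N(s)\,ds\leq C\eta^2\ve^2\leq\frac12\ve^2,\label{main1}\\
\Big\|\frac{F^\ve-\bM}{\sqrt\mu}(t)\Big\|_{L^2_xL^2_v}+\Big\|\frac{F^\ve-\bM}{\sqrt\mu}(t)\Big\|_{L^\infty_xL^2_v}+\|\widetilde U(t)\|_{H^N}\leq C\eta\ve.\label{main2}
\end{gather}
It is the only solution with this datum in the class
\begin{equation}\label{class}
\sup_{0\leq t\leq\tau}\Big\|\frac{F-\mu}{\sqrt\mu}\Big\|^2+\sum_{|\alpha|\leq2}\int_0^\tau\Big\|\partial^\alpha\frac{F-\mu}{\sqrt\mu}\Big\|_\sigma^2\,dt<\infty.
\end{equation}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{DYY} (Theorem 3.4 of the arXiv version). There the Euler data satisfy the same smallness condition, $\ve$ is also required to be small, and the right-hand sides are $\frac12\ve^2$ and $C\ve$. As in \cite{DYY}, smoothness of $F^\ve$ means the Sobolev regularity expressed by \eqref{main1}. The bound on the $N$th derivatives of $\widetilde U$ in \eqref{main2} is better by a factor $\ve$ than the one given by $\mathcal E_N$.
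\end{remark}

\subsection{Acoustic limit}

Linearizing \eqref{euler} at the reference state gives
\begin{equation}\label{acoustic}
\partial_t\varrho+\nabla_x\cdot\varphi=0,\qquad
\partial_t\varphi+\nabla_x(\varrho+\vartheta)=0,\qquad
\partial_t\vartheta+\tfrac23\nabla_x\cdot\varphi=0.
\end{equation}

\begin{theorem}\label{thm.acoustic}
Let $(\varrho,\varphi,\vartheta)$ solve \eqref{acoustic} with data $(\varrho_0,\varphi_0,\vartheta_0)\in H^{N+2}$, and put $\mathbf f=\{\varrho+v\cdot\varphi+\frac12(|v|^2-3)\vartheta\}\sqrt\mu$. There are $\delta_0,C>0$, depending on $N$, $\tau$ and the norm of the data, such that the following holds for $0<\delta\leq\delta_0$ and $0<\ve\leq1$. Equation \eqref{landau} with datum $M_{[1+\delta\varrho_0,\,\delta\varphi_0,\,\frac32(1+\delta\vartheta_0)]}$ has a unique solution $F^\ve=\mu+\delta\sqrt\mu\,\mathbf f^\ve$ in the class \eqref{class}. It is nonnegative, and
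\[
\sup_{0\leq t\leq\tau}\big(\|\mathbf f^\ve-\mathbf f\|_{L^2_xL^2_v}+\|\mathbf f^\ve-\mathbf f\|_{L^\infty_xL^2_v}\big)\leq C(\ve+\delta).
\]
\end{theorem}

\begin{remark}
The corresponding rate in \cite{DYY} is $\ve/\delta+\delta$, under the assumption $\ve/\delta\to0$.
\end{remark}

\subsection{Strategy of the proof}

With $F=\bM+\ve h$, the problem reads
\begin{equation}\label{h}
Th-\frac1\ve Lh=-\frac1\ve T\bM+Q(h,h),\qquad h(0)=0.
\end{equation}
By \eqref{F1}, subtracting $F_1$ from $h$ removes the singular source. The main task is thus to invert $T-\ve^{-1}L$ uniformly in $\ve$.

With the weight $\bM^{-1}$, the operator $L$ is nonpositive, but $T$ produces an error of size $\eta\la v\ra^3$. With the weight $\mu_1^{-1}$, where $\mu_1$ is a slightly colder global Maxwellian, $T$ produces no error, but $L$ is dissipative only up to the moments. As in \cite{LLXZ}, we add $\ve$ times the second estimate to the first, and each controls the error of the other.

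An ordinary derivative $\partial^\alpha r$ of a solution would spoil this, because $\ve^{-1}[\partial^\alpha,L]$ acts on the macroscopic part of $r$. We estimate instead
\[
r_\alpha=P_0\partial^\alpha P_0r+P_1\partial^\alpha P_1r,
\]
which for $|\alpha|=1$ is the covariant derivative familiar from adiabatic theory \cite{Kato50}. The singular term then involves only $P_1r$, and it has a good sign after summation over $\alpha$. The difference $\partial^\alpha r-r_\alpha$ contains only lower derivatives of the five moments, and it enters without the factor $\ve^{-1}$.

Velocity derivatives play no part in the construction and are estimated afterwards. We apply them before dividing by $\sqrt\mu$. They then obey the Leibniz rule on $Q$ and preserve microscopic functions, so they require no further collision estimates.

\section{Basic estimates}\label{sec.be}

From now on $0<\ve\leq1$, and $\eta$ is small in terms of $N$ and $\tau$.

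\subsection{Sobolev inequalities}

The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give, for integers $n,n'\geq0$,
\begin{equation}\label{product}
\big\||a|_{\mathcal Y}|b|_{\mathcal Z}\big\|_{L^2_x}\leq C\|a\|_{H^n\mathcal Y}\|b\|_{H^{n'}\mathcal Z}\qquad\text{if }n+n'\geq2.
\end{equation}
We also use the usual composition estimate. Let $\phi$ be a smooth $\mathcal Y$-valued map near $W_0$, let $n\geq2$, and let $\|W-W_0\|_{H^n}$ be small. Then
\begin{equation}\label{moser}
\|\phi(W)-\phi(W_0)\|_{H^n\mathcal Y}\leq C\|W-W_0\|_{H^n},\qquad
\|\phi(W)a\|_{H^n\mathcal Y}\leq C\|a\|_{H^n}.
\end{equation}

\subsection{Estimates on collision terms}

For $\xi\in\R^3$, put $|\xi|_v^2=\la v\ra^{-3}(|\xi|^2+|v\times\xi|^2)$. Then
\begin{equation}\label{aniso}
\la v\ra^{-3/2}|\xi|\leq|\xi|_v\leq\la v\ra^{-1/2}|\xi|,\qquad |v|_v\leq\la v\ra^{-1/2}.
\end{equation}
For a Maxwellian $\cM$, let $\la G,K\ra_\cM=\int GK\cM^{-1}dv$ and $(G,K)_\cM=\int\la G,K\ra_\cM\,dx$. We define Hilbert spaces $\cH_\cM$, $\cV_\cM$ and $\cB$ by
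\[
|G|_{\cH_\cM}^2=\la G,G\ra_\cM,\qquad
|G|_{\cV_\cM}^2=\int\big(\la v\ra^{-1}G^2+|\nabla_vG|_v^2\big)\frac{dv}{\cM},\qquad
|G|_\cB=|\la v\ra^7G|_{L^2_v}.
\]
Test functions are dense in each of them, and $\cV_\cM'$ denotes the dual of $\cV_\cM$ for the pairing $\la\cdot,\cdot\ra_\cM$. Both $\cH_\cM$ and $\cV_\cM$ embed in $\cB$, and $|m(G)|+|m(vG)|\leq C|G|_\cB$. In the next two lemmas $\cM=M(W)$, and the constants are uniform for $|W-W_0|\leq\frac12$.

\begin{lemma}\label{lem.coer}
It holds that $-\la L_\cM G,G\ra_\cM\geq c|G|_{\cV_\cM}^2-C|m(G)|^2$.
\end{lemma}

\begin{proof}
For $\cM=\mu$, the following is proved in \cite[Lemma 3, Corollary 1 and Lemma 5]{Guo}; see also \cite{DL}:
\begin{equation}\label{guo}
\begin{gathered}
\sigma\xi\cdot\xi\approx|\xi|_v^2,\qquad
|f|_\sigma^2\approx\int\big(\la v\ra^{-1}f^2+|\nabla_vf|_v^2\big)\,dv,\\
-\la L_\mu G,G\ra_\mu\geq c\,|\mu^{-1/2}P_1G|_\sigma^2.
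\end{gathered}
\end{equation}
Here $\approx$ means equivalence up to constants. By \eqref{aniso}, $|\mu^{-1/2}G|_\sigma\approx|G|_{\cV_\mu}$. Since $|P_0G|_{\cV_\mu}\leq C|m(G)|$, the claim follows for $\mu$. The general case follows by the substitution $v=u+\sqrt{R\theta}\,v'$, which commutes with $Q$ and changes $\la v\ra$ and $|\xi|_v$ by bounded factors.
\end{proof}

The next bound is a version of the trilinear estimates in \cite{Guo,SZ}. It has a short direct proof.

\begin{lemma}\label{lem.tri}
It holds that $|Q(F,G)|_{\cV_\cM'}\leq C|F|_\cB|G|_{\cV_\cM}$. In particular, $|L_FG|_{\cV_\cM'}\leq C|F|_{\cV_\cM}|G|_{\cV_\cM}$.
\end{lemma}

\begin{proof}
Let $a=\Phi*F$ and $b=\Phi*\nabla_vF=(-2z|z|^{-3})*F$. Integration by parts gives
\[
\la Q(F,G),K\ra_\cM=-\int(a\nabla_vG-bG)\cdot\zeta\,\frac{dv}{\cM},\qquad \zeta=\nabla_vK+\frac{v-u}{R\theta}K,
\]
and $\int|\zeta|_v^2\cM^{-1}dv\leq C|K|_{\cV_\cM}^2$ by \eqref{aniso}. Since $|\zeta|\leq\la v\ra^{3/2}|\zeta|_v$, it suffices to prove
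\begin{equation}\label{ab}
|a\xi\cdot\zeta|\leq C|F|_\cB|\xi|_v|\zeta|_v,\qquad
\int\la v\ra^3|b|^2G^2\frac{dv}{\cM}\leq C|F|_\cB^2|G|_{\cV_\cM}^2.
\end{equation}

Write $z=v-v_*$. We have $\Phi(z)\xi\cdot\zeta=|z|^{-3}(z\times\xi)\cdot(z\times\zeta)$ and
\[
|z\times\xi|\leq\min\big\{|z||\xi|,\ |v\times\xi|+|v_*||\xi|\big\}\leq\min\{|z|,1\}\la v_*\ra\la v\ra^{3/2}|\xi|_v.
\]
As $\la v\ra\leq C\la z\ra\la v_*\ra$, this yields $|\Phi(z)\xi\cdot\zeta|\leq C(1+|z|^{-1})\la v_*\ra^5|\xi|_v|\zeta|_v$. The function $(1+|z|^{-1})\la v_*\ra^{-2}$ is bounded in $L^2(dv_*)$ uniformly in $v$, so the first bound in \eqref{ab} follows.

For the second, split the convolution at $|z|=1$ and use the Cauchy--Schwarz inequality:
\[
|b(v)|^2\leq C\la v\ra^{-4}|F|_\cB^2+C\la v\ra^{-6}\int\frac{\la v_*\ra^6F(v_*)^2}{|v-v_*|^2}\,dv_*.
\]
The first term gives the required bound directly. For the other term we apply Hardy's inequality to $\phi=\la v\ra^{-3/2}\cM^{-1/2}G$:
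\[
\int\frac{\phi^2}{|v-v_*|^2}\,dv\leq4\int|\nabla_v\phi|^2\,dv\leq C|G|_{\cV_\cM}^2.\qedhere
\]
\end{proof}

For $S\in\cV_\cM'$ we set $m(S)=\la S,\psi\cM\ra_\cM$. By density, \eqref{structure} and Lemma \ref{lem.coer} hold for arguments in $\cV_\cM$.

\subsection{Choice of weights}

Let $\mu_j=M_{[1,0,\frac32-j\kappa]}$ for $j=0,1,2$, so that $\mu_0=\mu$, and let $\cH_j,\cV_j$ be the corresponding spaces. As $\kappa\to0$ we have $|\mu-\mu_j|_{\cV_j}\to0$. We write $L_M=L_{\mu_j}+L_{M-\mu_j}$ and use Lemmas \ref{lem.coer} and \ref{lem.tri}. Fixing first a small $\kappa\in(0,\frac18)$ and then a small ball $\cO$ centered at $W_0$, we obtain for all $M=M(W)$ with $W\in\cO$
\begin{equation}\label{coer}
-\la L_MG,G\ra_\cM\geq c|G|_{\cV_\cM}^2-C|m(G)|^2,\qquad\cM\in\{M,\mu_0,\mu_1,\mu_2\}.
\end{equation}
We also require $|\theta-\frac32|\leq\kappa/2$ on $\cO$. Then $\mu_1/M$ and its $v$-gradient are $O(e^{-c|v|^2})$. Since $\la S,G\ra_M=\la S,G\mu_1/M\ra_{\mu_1}$, it follows that $\cH_1\subset\cH_M$ and
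\begin{equation}\label{compare}
|\la v\ra^{3/2}G|_{\cH_M}+|G|_{\cV_M}\leq C|G|_{\cV_1},\qquad
|\la S,G\ra_M|\leq C|S|_{\cV_1'}|G|_{\cV_1}.
\end{equation}
In the same way, multiplication by a polynomial and bounded translations in $v$ map $\cV_{j+1}$ boundedly into $\cV_j\cap\cH_j\cap\cV_j'$ for $j=0,1$. We use these embeddings freely. All explicit functions below will belong to the space $\cS$ with norm
\[
|G|_\cS^2=\sum_{|\beta|\leq N}|\partial_\beta G|_{\cV_2}^2.
\]

\subsection{Estimates on the correction term}

The following lemma replaces the pointwise bounds for Burnett functions used in \cite{DYY}.

\begin{lemma}\label{lem.A}
For $W\in\cO$, the equation $L_MG=\Sigma(W)p$ has exactly one microscopic solution $G=A(W)p$ in $\cV_M$. The maps $W\mapsto M(W)$ and $W\mapsto A(W)p$ are smooth from $\cO$ to $\cS$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{coer}. The temperature of $M$ is less than twice that of $\mu_2$, so $M(W)\in\cS$ and $\Sigma(W)p\in\cV_2'$ depend smoothly on $W$. On the microscopic subspace of $\cV_2$, the form $-\la L_MG,K\ra_{\mu_2}$ is bounded, coercive and smooth in $W$. The Lax--Milgram theorem gives a microscopic $G\in\cV_2$, smooth in $W$, with $\la L_MG-\Sigma(W)p,K\ra_{\mu_2}=0$ for all microscopic $K$. By \eqref{structure}, this identity also holds for $K\in\mu_2\operatorname{span}\psi$. Hence $L_MG=\Sigma(W)p$.

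The first factor $v$ in \eqref{Sigma} may be replaced by $v-u$, since $P_1$ annihilates the difference. Thus $\Sigma(W)p$ depends on $u$ and $v$ only through $v-u$. By translation invariance and uniqueness, so does $A(W)p$. In the coordinates $(\rho,u,\theta)$ this means $\partial_\beta A=(-\partial_u)^\beta A$, and the right-hand side is a smooth map into $\cV_2$.
\end{proof}

Put $\chi=M'(\bW)$. Proposition \ref{prop.euler}, Lemma \ref{lem.A} and \eqref{moser} give, on $[0,\tau]$,
\begin{equation}\label{coef}
\|\bM-\mu\|_{H^{N+2}\cS}+\|\nabla_{t,x}\chi\|_{H^{N+1}\cS}+\|F_1\|_{H^{N+1}\cS}+\|\partial_tF_1\|_{H^N\cS}\leq C\eta.
\end{equation}

\section{A priori estimates}\label{sec.ap}

\subsection{Space derivative estimate}

Let $Y=L^2_tH^N\cV_1'$, and let $X=C_tH^N\cH_1\cap L^2_tH^N\cV_1$ with the norm
\[
\|r\|_X^2=\sup_{0\leq t\leq\tau}\big(\|r\|_{H^N\cB}^2+\ve\|r\|_{H^N\cH_1}^2\big)+\int_0^\tau\|r\|_{H^N\cV_1}^2\,dt.
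\]

\begin{lemma}\label{lem.lin}
For $r^{\rm in}\in H^N\cH_1$ and $S\in Y$, the problem
\begin{equation}\label{lin}
Tr-\frac1\ve Lr=S,\qquad r(0)=r^{\rm in}
\end{equation}
has a unique solution $r\in X$, and $\|r\|_X\leq C(\|r^{\rm in}\|_{H^N\cH_1}+\|S\|_Y)$.
\end{lemma}

\begin{proof}
The commutator $[\partial^\alpha,L]G$ is a linear combination of the terms $L_{\partial^{\alpha-\alpha'}\bM}\partial^{\alpha'}G$ with $\alpha'<\alpha$. For $|\alpha|\leq N$, \eqref{coef} gives $|\partial^{\alpha-\alpha'}\bM|_\cS\leq C\eta$ at every $(t,x)$. Hence Lemma \ref{lem.tri} and \eqref{coer} imply, for $\cM\in\{\mu_1,\bM\}$ and small $\eta$,
\begin{equation}\label{coerN}
-\sum_{|\alpha|\leq N}\la\partial^\alpha LG,\partial^\alpha G\ra_\cM\geq\sum_{|\alpha|\leq N}\big(c|\partial^\alpha G|_{\cV_\cM}^2-C|\partial^\alpha m(G)|^2\big).
\end{equation}
With $\cM=\mu_1$, this allows us to apply Lemma \ref{lem.app}, which gives existence, uniqueness and the energy identity. It remains to prove the uniform bound. Write $m=m(r)$ and $d=\|r\|_{H^N\cV_1}$.

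\medskip\noindent{\it Step 1. The global weight.} The energy identity in $H^N\cH_1$, multiplied by $\ve$, and \eqref{coerN} give
\begin{equation}\label{step1}
\frac\ve2\frac{d}{dt}\|r\|_{H^N\cH_1}^2+c\,d^2\leq C\|m\|_{H^N}^2+\|S\|_{H^N\cV_1'}\,d.
\end{equation}

\medskip\noindent{\it Step 2. The local weight.} Decompose $r=\chi m+g$, so that $g$ is microscopic and $Lr=Lg$. For $|\alpha|\leq N$, set
\[
r_\alpha=\chi\,\partial^\alpha m+\partial^\alpha g=\partial^\alpha r-k_\alpha,\qquad
k_\alpha=\sum_{\alpha'<\alpha}\binom{\alpha}{\alpha'}\partial^{\alpha-\alpha'}\chi\;\partial^{\alpha'}m,
\]
and let $\mathsf E=\sum_{|\alpha|\leq N}(r_\alpha,r_\alpha)_{\bM}$. The functions $\chi\,\partial^\alpha m$ and $\partial^\alpha g$ are orthogonal in $\cH_{\bM}$. Thus $\mathsf E$ controls $\|m\|_{H^N}^2$ and $\|g\|_{H^N\cB}^2$, and \eqref{moser} yields
\begin{equation}\label{equiv}
c\big(\|m\|_{H^N}^2+\|r\|_{H^N\cB}^2\big)\leq\mathsf E\leq C\|r\|_{H^N\cH_1}^2,\qquad\|r_\alpha\|_{L^2\cV_1}\leq Cd.
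\end{equation}
The energy identity in $L^2\cH_1$, applied to $(\mu_1/\bM)^{1/2}r_\alpha$, reads
\begin{equation}\label{identity}
\frac12\frac{d\mathsf E}{dt}=\sum_{|\alpha|\leq N}\Big\{\frac1\ve(\partial^\alpha Lg,r_\alpha)_{\bM}-\frac12(r_\alpha T\log\bM,r_\alpha)_{\bM}+(\partial^\alpha S-Tk_\alpha,r_\alpha)_{\bM}\Big\}.
\end{equation}

Since $\partial^\alpha Lg$ is microscopic, we may replace $r_\alpha$ by $\partial^\alpha g$ in the first term. The sum of these terms is then nonpositive, by \eqref{coerN} and $m(g)=0$. The second term is at most $C\eta d^2$, by \eqref{compare} and $|T\log\bM|\leq C\eta\la v\ra^3$.

For the third term, the moments of \eqref{lin} give $\partial_tm=m(S)-\sum_j\partial_{x_j}m(v_jr)$. Hence
\[
\|m\|_{H^N}+\|\partial_tm\|_{H^{N-1}}\leq C\big(d+\|S\|_{H^N\cV_1'}\big).
\]
Up to factors of $v$, the function $Tk_\alpha$ consists of the products
\[
(\partial^{\alpha-\alpha'}\chi)(\nabla_{t,x}\partial^{\alpha'}m)\quad\text{and}\quad(\nabla_{t,x}\partial^{\alpha-\alpha'}\chi)(\partial^{\alpha'}m),\qquad\alpha'<\alpha.
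\]
We apply \eqref{product} with $(n,n')=(2,0)$ to the first and with $(1,1)$ to the second. By \eqref{coef}, this gives $\|Tk_\alpha\|_{L^2\cV_1'}\leq C\eta(d+\|S\|_{H^N\cV_1'})$. Using \eqref{compare} in \eqref{identity}, we arrive at
\begin{equation}\label{step2}
\frac12\frac{d\mathsf E}{dt}\leq C\eta d^2+C\|S\|_{H^N\cV_1'}\,d.
\end{equation}

For small $\eta$, the sum of \eqref{step1} and \eqref{step2} gives
\[
\frac{d}{dt}\big(\mathsf E+\ve\|r\|_{H^N\cH_1}^2\big)+c\|r\|_{H^N\cV_1}^2\leq C\mathsf E+C\|S\|_{H^N\cV_1'}^2.
\]
Gronwall's inequality and \eqref{equiv} finish the proof.
\end{proof}

\subsection{Mixed derivative estimate}

For $\gamma=(\alpha,\beta)$, write $\partial^\gamma=\partial^\alpha_\beta$ and
\[
n(\gamma)=N-|\alpha|-\max\{|\beta|,1\},\qquad I=\{\gamma:n(\gamma)\geq0\}.
\]
Thus $I$ consists of all derivatives of order at most $N$, except the pure space derivatives of order $N$. One can add $n(\gamma)$ space derivatives to $\gamma\in I$ without leaving $I$.

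\begin{lemma}\label{lem.mixed}
Let $h\in X$ solve \eqref{h} with $\|h\|_X\leq C\eta$, and put $g=h-F_1-\chi\,m(h)$. Then
\begin{equation}\label{mixed}
\|g\|_X^2+\sum_{\gamma\in I}\Big(\sup_{0\leq t\leq\tau}\|\partial^\gamma g\|_{L^2\cH_0}^2+\frac1\ve\int_0^\tau\|\partial^\gamma g\|_{L^2\cV_0}^2\,dt\Big)\leq C\eta^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=F_1+\chi\,m(h)$. The moments of \eqref{h} give $\partial_tm(h)=-\sum_j\partial_{x_j}m(v_jh)$. Together with \eqref{coef}, this shows that
\begin{equation}\label{Z}
\|Z\|_{H^N\cS}+\|\partial_tZ\|_{H^{N-1}\cS}\leq C\eta\quad\text{on }[0,\tau].
\end{equation}
In particular, $\|g\|_X\leq C\eta$. Since $LZ=T\bM$, the microscopic function $g=h-Z$ satisfies
\begin{equation}\label{g}
Tg-\frac1\ve Lg=Q(h,h)-TZ,\qquad g(0)=-F_1(0).
\end{equation}

\medskip\noindent{\it Step 1. The estimate.} We first compute as if the derivatives existed. For a constant $\lambda\in(0,1)$, let
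\[
E=\sum_{\gamma\in I}\lambda^{2|\gamma|}\|\partial^\gamma g\|_{L^2\cH_0}^2,\qquad
D=\sum_{\gamma\in I}\lambda^{2|\gamma|}\|\partial^\gamma g\|_{L^2\cV_0}^2.
\]
Because $Q$ commutes with translations in $v$,
\begin{equation}\label{leibniz}
\partial^\gamma Q(F,G)=\sum_{\gamma'+\gamma''=\gamma}\binom{\gamma}{\gamma'}Q(\partial^{\gamma'}F,\partial^{\gamma''}G).
\end{equation}
Each $\partial^\gamma g$ is microscopic, and $|\partial^{\gamma'}\bM|_{\cV_0}\leq C$. We apply \eqref{coer} to $L\partial^\gamma g$ and Lemma \ref{lem.tri} to the other terms of $\partial^\gamma Lg$, in which $|\gamma''|<|\gamma|$. This gives
\[
-\sum_{\gamma\in I}\lambda^{2|\gamma|}(\partial^\gamma Lg,\partial^\gamma g)_\mu\geq(c-C\lambda)D.
\]
Fix $\lambda$ so that $C\lambda\leq c/2$.

If $\gamma'+\gamma''=\gamma\in I$, then $n(\gamma')+n(\gamma'')\geq n(\gamma)+N-1\geq2$. So Lemma \ref{lem.tri}, \eqref{product} and \eqref{Z} give
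\[
|(\partial^\gamma Q(h,h),\partial^\gamma g)_\mu|\leq C(\eta+E^{1/2})(\eta+D^{1/2})D^{1/2}\leq C(\eta+E^{1/2})(\eta^2+D).
\]
Next, $[\partial^\gamma,T]g=\sum_j\beta_j\partial^{\alpha+e_j}_{\beta-e_j}g$. Each derivative in this sum either belongs to $I$ or is a pure space derivative of order $N$. By \eqref{compare} and \eqref{Z},
\[
\|[\partial^\gamma,T]g\|_{L^2\cH_0}+\|\partial^\gamma TZ\|_{L^2\cH_0}\leq C\big(E^{1/2}+\|g\|_{H^N\cV_1}+\eta\big).
\]
The energy identities for the derivatives of \eqref{g} therefore add up to
\begin{equation}\label{ED}
\frac{dE}{dt}+\frac c\ve D\leq C(\eta+E^{1/2})(\eta^2+D)+C\big(E+\|g\|_{H^N\cV_1}^2+\eta^2\big),
\end{equation}
and $E(0)\leq C\eta^2$. As long as $C(\eta+E^{1/2})\leq c/2$, Gronwall's inequality and $\|g\|_X\leq C\eta$ give $E(t)+\ve^{-1}\int_0^tD\,ds\leq C\eta^2$. For small $\eta$, continuity extends this bound to $[0,\tau]$.

\medskip\noindent{\it Step 2. Justification.} For small $s>0$, write $G^{[\beta]}(v)=G(v+s\beta)$. Replace each $\partial_{v_j}$ in Step 1 by the difference quotient $G\mapsto(G^{[e_j]}-G)/s$. Translations map $\cV_1$ into $\cV_0\cap\cH_0$, and $g,h\in X$. Hence all the terms are defined, Lemma \ref{lem.app}(i) applies, and $E$ is absolutely continuous. The difference quotients of $g$ are microscopic. Those of $\bM$, $Z$, $TZ$ and $F_1(0)$ are averages of translated derivatives, so they obey the bounds used above.

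Only two formulas change. In \eqref{leibniz}, one factor is translated, and we may choose which: for example, $\partial^{\gamma'}F$ becomes $(\partial^{\gamma'}F)^{[\beta'']}$. In $Q(h,h)$ we translate the first factor, which is measured in $\cB$, where translations are bounded. In $Lg$ we translate $\bM$, and \eqref{coer} still applies because $\bM^{[\beta]}$ is a Maxwellian with moments in $\cO$. Secondly, $[\partial^\gamma,T]g$ acquires the term $s\beta\cdot\nabla_x\partial^\gamma g$. This term lies in $L^2_tL^2\cH_0$ because $|\alpha|\leq N-1$, and it is orthogonal to $\partial^\gamma g$. Thus \eqref{ED} and its consequence hold uniformly in $s$. Letting $s\to0$ proves \eqref{mixed}.
\end{proof}

\section{Proof of the main results}\label{sec.pf}

\subsection{Proof of Theorem \ref{thm.euler}}

\noindent{\it Step 1. Existence.} Let $\Lambda S$ be the solution of \eqref{lin} with zero datum. Let $r$ be the solution with $r^{\rm in}=-F_1(0)$ and $S=-TF_1$, and put $h_0=F_1+r$. By \eqref{F1}, \eqref{coef} and Lemma \ref{lem.lin},
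\[
Th_0-\frac1\ve Lh_0=-\frac1\ve T\bM,\qquad h_0(0)=0,\qquad\|h_0\|_X\leq C_0\eta.
\]
Hence \eqref{h} is the equation $h=h_0+\Lambda Q(h,h)$. Lemmas \ref{lem.lin} and \ref{lem.tri}, with \eqref{product}, give
\[
\|\Lambda Q(h,h')\|_X\leq C\|h\|_{L^\infty_tH^N\cB}\|h'\|_{L^2_tH^N\cV_1}\leq C\|h\|_X\|h'\|_X.
\]
For small $\eta$, the map $h\mapsto h_0+\Lambda Q(h,h)$ is therefore a contraction of the ball $\|h\|_X\leq2C_0\eta$. Its fixed point gives a solution $F=\bM+\ve h$ of \eqref{landau} with $F(0)=\bM(0)$, and $F$ satisfies \eqref{class}.

\medskip\noindent{\it Step 2. Nonnegativity and uniqueness.} Condition \eqref{class} says that $F-\mu\in L^\infty_tL^2\cH_0\cap L^2_tH^2\cV_0$. By Lemma \ref{lem.tri}, every solution in this class has $TF\in L^2_tL^2\cV_0'$, so Lemma \ref{lem.app} applies to $F-\mu$. Our solution also satisfies $|F-\mu|_\cB\leq C\eta$ at every $(t,x)$. Writing $Q(F,G)=L_\mu G-Q(G,\mu)+Q(F-\mu,G)$, we get from Lemmas \ref{lem.coer} and \ref{lem.tri}
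\begin{equation}\label{garding}
\la Q(F,G),G\ra_\mu\leq-c|G|_{\cV_0}^2+C|G|_{\cH_0}^2.
\end{equation}

Take $G=\min\{F,0\}$. The weak form of $Q$ is local in its second argument, so $(Q(F,F),G)_\mu=(Q(F,G),G)_\mu$. Lemma \ref{lem.app}(ii), \eqref{garding} and Gronwall's inequality give $G=0$. Hence $F\geq0$.

If $F'$ is another solution in the class \eqref{class} with the same datum, then $G=F'-F$ solves $\ve TG=Q(F,G)+Q(G,F')$. By \eqref{garding} and Lemma \ref{lem.tri},
\[
\ve\frac{d}{dt}\|G\|_{L^2\cH_0}^2\leq C\big(1+\|F'-\mu\|_{H^2\cV_0}^2\big)\|G\|_{L^2\cH_0}^2.
\]
The coefficient is integrable in time, so $F'=F$.

\medskip\noindent{\it Step 3. The estimates.} Write $h=F_1+\chi m+g$ with $m=m(h)$, as in Lemma \ref{lem.mixed}. Then $W=m(F)=\bW+\ve m$ and $\|m\|_{H^N}\leq C\eta$. The mean value formula and \eqref{moser} give $\|\widetilde U\|_{H^N}\leq C\eta\ve$. By \eqref{mixed} and \eqref{Z}, $\|h\|_{H^{N-1}\cH_0}\leq C\eta$. Since $N-1\geq2$, this proves \eqref{main2}.

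Taylor's formula in \eqref{f} gives $\sqrt\mu f=\ve\tilde g$, where
\[
\tilde g=g-\ve\int_0^1\big\{(1-s)M''(\bW+s\ve m)[m,m]+A'(\bW+s\ve m)[m]\,\bar p\big\}\,ds.
\]
By Lemma \ref{lem.A} and \eqref{moser}, the integral is $O(\eta^2)$ in $H^N\cS$. So $\tilde g$ also satisfies \eqref{mixed}.

The function $\sqrt\mu\,\partial_\beta(\mu^{-1/2}G)$ is a combination of the $\partial_{\beta'}G$ with $\beta'\leq\beta$, whose coefficients are polynomials of degree at most $|\beta|$. By \eqref{aniso} and \eqref{guo}, it follows that
\[
\big|\la v\ra^{-|\beta|}\partial_\beta(\mu^{-1/2}G)\big|_{L^2_v}\leq C\sum_{\beta'\leq\beta}|\partial_{\beta'}G|_{\cH_0},\qquad
\big|\partial_\beta(\mu^{-1/2}G)\big|_{\sigma,|\beta|}\leq C\sum_{\beta'\leq\beta}|\partial_{\beta'}G|_{\cV_0}.
\]
Consequently,
\begin{align*}
\mathcal E_N&\leq C\ve^2\Big(\eta^2+\ve^2\|\tilde g\|_{H^N\cH_1}^2+\sum_{\gamma\in I}\|\partial^\gamma\tilde g\|_{L^2\cH_0}^2\Big),\\
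\mathcal D_N&\leq C\ve^2\Big(\ve\eta^2+\ve\|\tilde g\|_{H^N\cV_1}^2+\frac1\ve\sum_{\gamma\in I}\|\partial^\gamma\tilde g\|_{L^2\cV_0}^2\Big).
\end{align*}
Now \eqref{mixed} for $\tilde g$ gives \eqref{main1}, once $\eta_*$ is so small that $C\eta_*^2\leq\frac12$. \qed

\subsection{Proof of Theorem \ref{thm.acoustic}}

Apply Theorem \ref{thm.euler} with the Euler data $(1+\delta\varrho_0,\delta\varphi_0,\frac32(1+\delta\vartheta_0))$, for which $\eta\leq C\delta$. The vector $V=(\bar\rho-1,\bar u,R\bar\theta-1)$ is $O(\delta)$ in $H^{N+2}$. By \eqref{euler}, it solves \eqref{acoustic} with a source that is $O(\delta^2)$ in $H^{N+1}$. The acoustic flow preserves the $H^{N+1}$ norm of $(\varrho,\varphi,\sqrt{3/2}\,\vartheta)$, so
\[
\|V-\delta(\varrho,\varphi,\vartheta)\|_{H^{N+1}}\leq C\delta^2.
\]
Taylor's formula and \eqref{moser} then give $\|\bM-\mu-\delta\sqrt\mu\,\mathbf f\|_{H^2\cH_0}\leq C\delta^2$. By \eqref{main2}, $\mu^{-1/2}(F^\ve-\bM)$ is $O(\delta\ve)$ in both required norms. We add these two errors and divide by $\delta$. \qed

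\section{Appendix}\label{sec.app}

We record the qualitative facts used above. The arguments are standard; compare \cite[Appendix A]{Degond}. For $j\in\{0,1\}$, put
\[
\mathbb H=L^2\cH_j,\qquad\mathbb V=L^2(\cH_j\cap\cV_j),\qquad
\mathbb W=\{r\in L^2_t\mathbb V:Tr\in L^2_t\mathbb V'\}.
\]
Let $\mathbb H^N$ and $\mathbb V^N$ be the analogous spaces with $H^N_x$ in place of $L^2_x$. The inner product of $\mathbb H^N$ identifies $(\mathbb V^N)'$ with $H^N((\cH_j\cap\cV_j)')$.

\begin{lemma}\label{lem.app}
{\rm(i)} If $r\in\mathbb W$, then $r\in C_t\mathbb H$ and $\frac{d}{dt}\|r\|_{\mathbb H}^2=2(Tr,r)_{\mu_j}$.

{\rm(ii)} If $j=0$ and $r\in\mathbb W$, then $G=\min\{\mu+r,0\}$ belongs to $C_t\mathbb H\cap L^2_t\mathbb V$, and $\frac{d}{dt}\|G\|_{\mathbb H}^2=2(Tr,G)_\mu$.

{\rm(iii)} Let $\mathcal A(t):\mathbb V^N\to(\mathbb V^N)'$ be measurable in $t$ and uniformly bounded, with $(\mathcal Ar,r)_{\mathbb H^N}\geq c\|r\|_{\mathbb V^N}^2-C\|r\|_{\mathbb H^N}^2$ for some $c,C>0$. For $r^{\rm in}\in\mathbb H^N$ and $S\in L^2_t(\mathbb V^N)'$, the problem $Tr+\mathcal Ar=S$, $r(0)=r^{\rm in}$ has a unique solution with $\partial^\alpha r\in\mathbb W$ for $|\alpha|\leq N$.
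\end{lemma}

\begin{proof}
Cutoffs in $v$ and mollifiers in $x$ commute with $T$, and they converge strongly to the identity on $\mathbb V$ and $\mathbb V'$. After they are applied, $v\cdot\nabla_xr\in L^2_t\mathbb H$, and hence $\partial_tr\in L^2_t\mathbb V'$. The usual regularization in $(t,v)$ and a cutoff in $x$ then show that $C_c^\infty([0,\tau]\times\R^6)$ is dense in $\mathbb W$. For such functions both identities are elementary. The first implies $\|r\|_{C_t\mathbb H}\leq C\|r\|_{\mathbb W}$, so (i) follows by density.

On the set $\{G<0\}$ we have $\mu\leq|r|$ and $|G|\leq|r|$. Thus $\|G\|_{\mathbb V}\leq C\|r\|_{\mathbb V}$ by \eqref{aniso}. If $r_n\to r$ in $\mathbb W$, the corresponding $G_n$ therefore converge to $G$ in $C_t\mathbb H$ and weakly in $L^2_t\mathbb V$. This proves (ii).

For (iii), replace $v\cdot\nabla_x$ by the Fourier multiplier $i(v\cdot\xi)\mathbf 1_{\{|v\cdot\xi|\leq n\}}$, which is bounded and skew-adjoint on $\mathbb H^N$. The resulting bilinear form is bounded and satisfies the same lower bound as $\mathcal A$. By J.-L. Lions' theorem for such forms \cite[Theorem 10.9]{Brezis}, the modified problem has a solution $r_n\in L^2_t\mathbb V^N\cap C_t\mathbb H^N$ with $\partial_tr_n\in L^2_t(\mathbb V^N)'$. The energy identity bounds $r_n$ in $L^2_t\mathbb V^N$ independently of $n$. Any weak limit $r$ solves the Cauchy problem in the sense of distributions, and the equation shows that $\partial^\alpha r\in\mathbb W$. Uniqueness follows from (i) and Gronwall's inequality.
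\end{proof}

\end{document}
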